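\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\G}{\ensuremath{\Gamma}}

\begin{document}

\title{Two Cases of the Nonexistence of a McLaughlin Geometry, Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\"Osterg{\aa}rd and Soicher proved by exhaustive search that no partial
geometry has parameters $(s,t,\alpha)=(4,27,2)$. We sought a simpler proof
of this theorem and \emph{did not find one}. We give short hand proofs of two
special cases. Such a geometry cannot satisfy the axiom of Pasch: a line lies
in at most $21$ subgeometries pg$(4,1,2)$, whereas the axiom requires $27$.
Its automorphism group must also be cyclic, of odd order at most $15$.
\end{abstract}

\section{Introduction}

A \emph{partial geometry} pg$(s,t,\alpha)$, as defined by Bose \cite{B}, is
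a system of points and lines in which
\begin{enumerate}
\item each line has $s+1$ points and each point is on $t+1$ lines;
\item two distinct lines share at most one point; and
\item a point off a line is collinear with exactly $\alpha$ of its points.
\end{enumerate}
Following Soicher \cite{S}, a pg$(4,27,2)$ is called a \emph{McLaughlin
geometry}. Its collinearity graph is strongly regular with parameters
$(275,112,30,56)$, so by a theorem of Goethals and Seidel \cite{GS} it is the
McLaughlin graph $\G$.

The existence question goes back to Cameron, Goethals and Seidel \cite{CGS}.
Mathon \cite{M} treated it as an exact cover problem. Soicher \cite{S} used
computational group theory and graph theory to exclude certain automorphisms,
and to show that a McLaughlin geometry cannot satisfy the axiom of Pasch.
\"Osterg{\aa}rd and Soicher \cite{OS} then proved nonexistence in full, with a
search taking about 250 core-years. We know of no other proof.

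This note falls short of replacing that search. It proves nonexistence only
under additional hypotheses, of the two kinds considered in \cite{S}. Its
conclusions about geometries are therefore not new, and its contribution is
that the proofs can be checked by hand. No result of \cite{OS} or \cite{S} is
used. The substructures that we call planes are those that arise in the study
of the axiom of Pasch \cite{TD}. The trace formula \eqref{eq:trace} is a
standard device, going back to Benson \cite{Ben} and G.~Higman.

\section{Candidate lines and their symmetries}

We use the following published facts about $\G$ and
$G=\mathrm{Aut}(\G)\cong McL{:}2$; see \cite{BVM,CGS} for the graph and
\cite{ATLAS} for the group.

\begin{enumerate}
\item[(F1)] The eigenvalues of $\G$ are $112$, $2$ and $-28$, with
multiplicities $1$, $252$ and $22$.
\item[(F2)] The neighbours of a vertex induce the collinearity graph of the
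generalised quadrangle GQ$(3,9)$. The group $G$ is transitive on vertices. A
vertex stabilizer, of shape $U_4(3).2$, is transitive on the $280$ lines of
this quadrangle and on its ordered pairs of disjoint lines.
\item[(F3)] The common neighbours of two nonadjacent vertices induce a
strongly regular graph with parameters $(56,10,0,2)$.
\item[(F4)] The order of $G$ is $2^8\cdot3^6\cdot5^3\cdot7\cdot11$, and its odd
element orders are $1,3,5,7,9,11,15$. Let $f(g)$ be the number of vertices
fixed by $g$, and let $\chi$ be the character of the $22$-dimensional
eigenspace. Their values on elements of prime order are as in
Table~\ref{tab:classes}. An involution in class 2B has centralizer
$2\times M_{11}$.
\end{enumerate}

Let $m(g)$ count the vertices adjacent to their images under $g$. If $\psi$ is
the character of the $252$-dimensional eigenspace, then $f=1+\psi+\chi$.
Taking the trace of the adjacency matrix times the permutation matrix of $g$
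gives $m=112+2\psi-28\chi$. Hence
\begin{equation}\label{eq:trace}
m(g)=110+2f(g)-30\chi(g),
\end{equation}
which yields the last row of the table.

\begin{table}[ht]
\caption{Elements of prime order in $G$}
\label{tab:classes}
\begin{center}
\begin{tabular}{crrrrrrrr}\hline
Class & 2A & 2B & 3A & 3B & 5A & 5B & 7AB & 11AB\\\hline
$f$ & 35 & 11 & 5 & 14 & 0 & 5 & 2 & 0\\
$\chi$ & 6 & 0 & $-5$ & 4 & $-3$ & 2 & 1 & 0\\
$m$ & 0 & 132 & 270 & 18 & 200 & 60 & 84 & 110\\\hline
\end{tabular}
\end{center}
\end{table}

As in \cite{OS}, a $5$-clique of $\G$ is a \emph{candidate line}, and vertices
are also called points. By (F2), there are no larger cliques, every triangle
is in exactly one candidate line, and every edge is in exactly ten. Also, $G$
is transitive on candidate lines, and on ordered pairs of candidate lines
with exactly one common point.

Given a candidate line $C$ and a pair $e=ab$ of its points, let $X_e$ be the
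set of points off $C$ that are adjacent to both $a$ and $b$. The nine other
candidate lines containing $e$ split $X_e$ into nine triangles, which we call
its \emph{triples}.

\begin{lemma}\label{lem:basic}
Let $C$ be a candidate line and let $a\in C$.
\begin{enumerate}
\item Each point off $C$ has exactly two neighbours on $C$. Thus the ten sets
$X_e$ partition the points off $C$.
\item Exactly $243$ candidate lines meet $C$ in $a$ alone. Each of them has
one point in every $X_{ab}$ with $b\in C\setminus\{a\}$.
\item Some $z\in G$ of order $3$ fixes $C$ pointwise and has the $90$ triples
as its other orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
In the quadrangle at $a$, a point off the line $C\setminus\{a\}$ is collinear
with exactly one point of that line. So a point off $C$ has $0$ or $2$
neighbours on $C$. There are $5\cdot108=2\cdot270$ edges leaving $C$, which
proves the first part.

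The count in the second part is $280-1-4\cdot9=243$. If $M$ is one of these
candidate lines, then each $b\in C\setminus\{a\}$ has exactly one neighbour on
$M$ besides $a$, by the first part.

Now take $z$ in class 3A. Since $m(z)=270$, each nontrivial orbit of $z$ is a
triangle. The candidate line containing this triangle is invariant, so its
other two points are fixed. Thus each of the $270$ moved points is a common
neighbour of two adjacent fixed points. An edge has only $30$ common
neighbours, so the five fixed points span at least nine edges and contain a
triangle. The candidate line on this triangle is fixed pointwise by $z$.
After conjugation we may take it to be $C$. Then $z$ preserves each $X_e$, and
an orbit in $X_e$ forms a $5$-clique with $e$, so it is a triple.
\end{proof}

\section{The two obstructions}

From now on ${\cal G}$ denotes a hypothetical McLaughlin geometry with
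collinearity graph $\G$. The unqualified word \emph{line} means a line of
${\cal G}$.

\subsection{Planes through a candidate line}

A \emph{plane} is a set of six candidate lines such that any two have exactly
one common point and no three are concurrent. It is a copy of pg$(4,1,2)$. It
is a plane \emph{of} ${\cal G}$ if all six members are lines.

\begin{lemma}\label{lem:unique}
Two candidate lines with exactly one common point lie in at most one plane.
If\/ $\G$ contains a plane, then they lie in exactly one.
\end{lemma}

\begin{proof}
Let $C\cap M=\{a\}$. For $b\in C\setminus\{a\}$, let $u_b$ be the neighbour of
$b$ on $M\setminus\{a\}$. In a plane containing $C$ and $M$, the second member
through $b$ must pass through $u_b$. For distinct $b,c\in C\setminus\{a\}$,
the second members through $b$ and $c$ meet in a point $w\ne a$ adjacent to
$b,c,u_b,u_c$.

The points $b$ and $u_c$ are nonadjacent, and $c$ and $u_b$ are two
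nonadjacent common neighbours of theirs. By (F3), exactly two points are
adjacent to all four, and $a$ is one of them. So $w$ is determined by $C$ and
$M$, and hence so is the candidate line on the triangle $\{b,u_b,w\}$. This
proves uniqueness. The second assertion follows from the transitivity of $G$
on such pairs $(C,M)$.
\end{proof}

Fix a candidate line $C$. For a plane $\Delta$ containing $C$, write
$\Delta(a)$ for its second member through $a\in C$. Write $\Delta(ab)$ for the
common point of $\Delta(a)$ and $\Delta(b)$, which lies in $X_{ab}$. By
Lemma~\ref{lem:unique}, any one $\Delta(a)$ determines $\Delta$.

For distinct pairs $e,e'$, the points $\Delta(e)$ and $\Delta(e')$ are adjacent
if and only if $e$ and $e'$ intersect. Indeed, for distinct $a,b,c,d$, the two
neighbours of $\Delta(ab)$ on $\Delta(c)$ are $\Delta(ac)$ and $\Delta(bc)$,
so $\Delta(cd)$ is not a neighbour.

\begin{lemma}\label{lem:two}
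Let $\Delta,\Delta'$ be planes containing $C$, and let $z$ be as in
Lemma~\ref{lem:basic}. If $\Delta(e)$ and $\Delta'(e)$ lie in the same triple
for two different pairs $e$, then $\Delta'$ is the image of $\Delta$ under a
power of $z$.
\end{lemma}

\begin{proof}
Call the two pairs $e$ and $e'$. After applying a power of $z$ to $\Delta'$, we
have $\Delta(e)=\Delta'(e)=u$, say. Let $T$ be the triple containing
$\Delta(e')$ and $\Delta'(e')$. The point $u$ has two neighbours on the
candidate line $e'\cup T$, of which $|e\cap e'|$ are in $e'$. If $e$ and $e'$
intersect, both $\Delta(e')$ and $\Delta'(e')$ are the unique neighbour of $u$
in $T$. Otherwise both are the unique nonneighbour of $u$ in $T$. In either
case $\Delta(e')=\Delta'(e')$.

It remains to show that $\Delta=\Delta'$. If $e$ and $e'$ share a point $a$,
then $\Delta(a)$ and $\Delta'(a)$ share a triangle, so they are equal and we
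are done.

Suppose instead that $C=\{a,b,c,d,p\}$ with $e=ab$ and $e'=cd$, and that
$\Delta\ne\Delta'$. Put $y=\Delta(ap)$. Since $\Delta(a)$ and $\Delta'(a)$ are
distinct and both contain $a$ and $u$, we have $y\notin\Delta'(a)$. Hence $a$
and $u$ are the only neighbours of $y$ on $\Delta'(a)$, and $y$ is not adjacent
to $\Delta'(ac)$. Nor is $y$ adjacent to $c$ or to $\Delta'(cd)=\Delta(cd)$.
Its two neighbours on $\Delta'(c)$ are therefore $\Delta'(bc)$ and
$\Delta'(cp)$. Exchanging $c$ and $d$, we see that $y$ is also adjacent to
$\Delta'(dp)$.

Now $y$ has three neighbours $p,\Delta'(cp),\Delta'(dp)$ on $\Delta'(p)$, so it
lies on $\Delta'(p)$. As $y\in X_{ap}$, this gives
$y=\Delta'(ap)\in\Delta'(a)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:meet}
For any two planes $\Delta,\Delta'$ containing $C$, there is a pair $e$ such
that $\Delta(e)$ and $\Delta'(e)$ lie in the same triple.
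\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:basic} and~\ref{lem:unique}, exactly $243$ planes contain
$C$. The element $z$ fixes none of them, so they form $81$ orbits under
$\langle z\rangle$. Planes in one orbit meet the same ten triples.

A point $u\in X_{ab}$ is on nine of these planes, one for each candidate line
that contains $a$ and $u$ but not $b$. Each triple is therefore met by $27$
planes, forming nine orbits. So each of the ten triples met by $\Delta$ is met
by eight orbits other than that of $\Delta$. These $80$ orbits are distinct by
Lemma~\ref{lem:two}. Together with the orbit of $\Delta$, they account for all
$81$.
\end{proof}

\subsection{Fixed points of an automorphism}

We regard $\mathrm{Aut}({\cal G})$ as a subgroup of $G$. If an automorphism of
${\cal G}$ preserves an edge, then it preserves the line on that edge. We say
that a line is \emph{fixed} if it is fixed pointwise, and \emph{invariant} if
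it is preserved as a set.

\begin{lemma}\label{lem:fixed}
Suppose that $g\in\mathrm{Aut}({\cal G})$ has a fixed line $C$. Then
$f(g)=5+10n$, where each $X_e$ contains exactly $n$ fixed points. Moreover,
every fixed point is on exactly $n+1$ fixed lines.
\end{lemma}

\begin{proof}
Each $X_e$ is invariant. If $u\in X_{ab}$ is fixed, then the line through $a$
and $u$ is invariant. It has one point in each $X_{ac}$, so it is fixed.
Hence the number of fixed points in $X_{ab}$ equals the number of fixed lines
through $a$ other than $C$. This number does not depend on $b$, and by
symmetry it does not depend on $a$. Call it $n$.

We have also shown that every fixed point is on some fixed line. The same
argument applies to that line, with the same value $n=(f(g)-5)/10$.
\end{proof}

\begin{lemma}\label{lem:classes}
No automorphism of\/ ${\cal G}$ is in class {\rm 2A}, {\rm 2B}, {\rm 3B} or
{\rm 5B}.
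\end{lemma}

\begin{proof}
Suppose that $g\in\mathrm{Aut}({\cal G})$ is in one of these classes, and let
$F$ be its set of fixed points.

\emph{Class} 2A. As $m(g)=0$, every invariant clique is fixed pointwise. The
adjacency matrix has only $22$ nonpositive eigenvalues, so by interlacing a
coclique has at most $22$ points. Hence $F$ contains an edge, and there is a
fixed line $C$. Lemma~\ref{lem:fixed} applies with $n=3$. There are
$35\cdot4/5=28$ fixed lines, and $28-1-5\cdot3=12$ of them are disjoint from
$C$.

A triple containing a fixed point is invariant, so the three fixed points of
$X_e$ form a triple $T_e$. The ten triples $T_e$ contain $30$ edges in all.
Let $M$ be the line on one of these edges, say in $T_e$. Then $M$ is fixed. It
differs from $e\cup T_e$, which shares two points with the line $C$. So $M$
contains no third point of $e\cup T_e$, and in particular it is disjoint from
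$C$.

Suppose that $M$ also contains an edge of $T_{e'}$, where $e'\ne e$. Each point
of $C$ has just two neighbours on $M$. Thus $e$ and $e'$ are disjoint, and
none of their four points is adjacent to the fifth point of $M$. That point
then has at most one neighbour on $C$, which is impossible. So the $30$ edges
lie on $30$ different fixed lines disjoint from $C$, although there are only
$12$.

\emph{Class} 2B. The subgroup $M_{11}$ of the centralizer acts on the $11$
points of $F$. Its elements of order $11$ fix no point, so this is its natural
doubly transitive action. Since $F$ is too large to be a clique, it is a
coclique.

Every invariant line therefore consists of one fixed point and two edges
reversed by $g$. There are $m(g)/2=66$ reversed edges, so there are $33$
invariant lines. However, $g$ permutes the $28$ lines through each fixed
point, and preserves an even number of them. The total number of invariant
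lines is thus even, a contradiction.

\emph{Class} 3B. Since $14$ is not of the form $5+10n$, no line is fixed. Each
invariant line then consists of two fixed points and an orbit that is a
triangle. There are only $m(g)/3=6$ such orbits, so the invariant lines cover
at most $12$ fixed points. But $3$ does not divide $28$, so each of the $14$
fixed points is on an invariant line.

\emph{Class} 5B. At least three of the $28$ lines through a fixed point are
invariant, and they are necessarily fixed. This gives $f(g)\ge13$, whereas
$f(g)=5$.
\end{proof}

\section{Results}

The \emph{axiom of Pasch} says that if two distinct lines meet in a point $a$,
then any two lines that meet both of them and miss $a$ have a common point.

\begin{theorem}\label{thm:main}
Suppose that ${\cal G}$ is a partial geometry {\rm pg}$(4,27,2)$.
\begin{enumerate}
\item Every line lies in at most $21$ planes of\/ ${\cal G}$. Consequently,
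${\cal G}$ does not satisfy the axiom of Pasch.
\item The group $\mathrm{Aut}({\cal G})$ is cyclic, of order $1$, $3$, $5$,
$7$, $9$, $11$ or $15$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be a line lying in a plane $\Delta$ of ${\cal G}$. A point
$u\in X_{ab}$ is on at most one plane of ${\cal G}$ containing $C$, because
the line through $a$ and $u$ determines that plane. By Lemma~\ref{lem:meet},
every other plane of ${\cal G}$ containing $C$ meets one of the ten triples
met by $\Delta$. Each of these triples has two points not on $\Delta$, so
there are at most $1+10\cdot2=21$ planes in all.

Now let $M$ be any of the $27$ other lines through a point $a\in C$. Exactly
four lines miss $a$ and meet both $C$ and $M$, and they meet each of $C$ and
$M$ in four distinct points. Under the axiom of Pasch, any two of the four
meet, necessarily off $C\cup M$. No three are concurrent, since a point off
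$C$ has only two neighbours on $C$. So they form a plane of ${\cal G}$ with
$C$ and $M$. This gives $27$ distinct planes containing $C$, which is too many.

For the second part, put $H=\mathrm{Aut}({\cal G})$. By
Lemma~\ref{lem:classes}, the order of $H$ is odd, and $\chi$ takes the values
$-5$ and $-3$ on its elements of order $3$ and $5$, respectively. The average
of $\chi$ over a subgroup $3\times3$ or $5\times5$ of $H$ would be
$(22-40)/9$ or $(22-72)/25$. Both are negative, so there is no such subgroup.
It follows that all Sylow subgroups of $H$ are cyclic, and hence that $H$ is a
semidirect product of two cyclic groups of coprime orders
\cite[Theorems 12.5.2 and 9.4.3]{Hall}.

Suppose that $H$ is not cyclic. Then, for some primes $p$ and $q$, an element
$y\in H$ of $q$-power order normalizes, but does not centralize, a subgroup
$\langle x\rangle$ of order $p$. As $q$ divides $p-1$, the pair $(p,q)$ is
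$(7,3)$ or $(11,5)$. The element $y^q$ centralizes $x$, and $G$ has no element
of order $21$ or $55$, so $y$ has order $q$.

Consider the complexified $22$-dimensional representation. There $y$ permutes
the nontrivial eigenspaces of $x$ without fixing any. Thus $|\chi(y)|$ is at
most the dimension of the fixed space of $x$. This dimension is $(22+6)/7=4$
for $p=7$ and $22/11=2$ for $p=11$, contradicting $\chi(y)=-5$ and
$\chi(y)=-3$, respectively. So $H$ is cyclic, and its order is given by (F4).
\end{proof}

Theorem~\ref{thm:main} is strictly a partial result. Its proof does not exclude
a geometry that has few planes and one of the seven listed groups, the trivial
group among them. For those cases the nonexistence theorem still rests on the
computation in \cite{OS}.

\end{document}
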